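\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmGIT}{Theorem \textnormal{(Greenleaf, Iosevich and Taylor \cite{GIT})}}
\newtheorem*{thmDZ}{Theorem \textnormal{(Du and Zhang \cite{DZ})}}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hn}{\mathbf H^n}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Distance sets in Carnot groups]{Falconer's distance problem for homogeneous norms on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a non-commutative Carnot group of homogeneous dimension $Q$, with an arbitrary homogeneous distance, every Borel set of Hausdorff dimension greater than $Q-\frac12$ determines a set of distances of positive measure. The constant $\frac12$ is best possible, and no such statement holds in $\R^d$. On the Heisenberg group $\Hn$ we show that the optimal exponent valid for all homogeneous distances is $\max\{2n,\frac{3n}{2}+2\}$. The exponent of the box distance is exactly $\frac Q2+1$, so that the half-dimension analogue of Falconer's conjecture fails for it, while the exponent of the Kor\'anyi distance is strictly less than $\frac Q2+1$.
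\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

A Carnot group $G$ of step $\kappa$ is a connected, simply connected Lie group whose Lie algebra is a direct sum $\g=V_1\oplus\dots\oplus V_\kappa$ with $[V_1,V_j]=V_{j+1}$ and $V_{\kappa+1}=0$. We identify $G$ with $\g$ by the exponential map. The dilations $\delta_r$, which multiply $V_j$ by $r^j$, are automorphisms, and we write
\[d_j=\dim V_j,\qquad Q=d_1+2d_2+\dots+\kappa d_\kappa.\]
The basic example is the Heisenberg group $\Hn=\mathbf C^n\times\R$, for which $Q=2n+2$ and
\[(z,t)\cdot(z',t')=\bigl(z+z',\,t+t'+2\im(\bar z\cdot z')\bigr).\]

A \emph{homogeneous norm} is a continuous function $\rho:G\to[0,\infty)$, vanishing only at the origin, such that
\[\rho(\delta_rx)=r\rho(x),\qquad \rho(x^{-1})=\rho(x),\qquad \rho(xy)\le\rho(x)+\rho(y).\]
The resulting distances $\rho(q^{-1}p)$ are all bi-Lipschitz equivalent, so they define the same Hausdorff dimension, denoted $\dim$, and $\dim G=Q$. Our subject is the distance set $\Delta_\rho(E)=\{\rho(q^{-1}p):p,q\in E\}$ and the \emph{Falconer exponent}
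\[\fs(\rho)=\sup\{\dim E: E\subset G\text{ Borel},\ |\Delta_\rho(E)|=0\}.\]

For the Euclidean norm on $\R^d$, $d\geq2$, Falconer \cite{F1} placed this exponent between $d/2$ and $(d+1)/2$, and Mattila and Sj\"olin \cite{MS} showed that above $(d+1)/2$ the distance set contains an interval. After much further work, including \cite{Ma,W,DZ,GIOW}, a proof of the conjectured value $d/2$ was recently announced in \cite{OA}. These results depend on curvature. For a polyhedral norm on $\R^d$ the exponent takes the trivial value $d$; see Falconer \cite{F2} and Konyagin and \L aba \cite{KL}.

On the Heisenberg group the problem was discussed by Rom\'an Garc\'ia \cite{RG}. Raani and Singh \cite{RS}, who proved that sets of positive upper density realize all large Kor\'anyi distances, ask for an analogue of Falconer's conjecture there. The natural candidate for the exponent is $Q/2$, but there is more than one norm to choose from. With $z=x+iy$, the following three will serve to illustrate our results:
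\begin{itemize}
\item[(i)] the Kor\'anyi norm $\rho_K(z,t)=(|z|^4+t^2)^{1/4}$,
\medskip
\item[(ii)] the box norm $\rho_\infty(z,t)=\max\{|z|,|t|^{1/2}\}$,
\medskip
\item[(iii)] the norm $\rho_*(z,t)=\max\bigl\{|(x,y)|_\infty,\ \bigl(\tfrac1{2n}(|t|-2x\cdot y)\bigr)_+^{1/2}\bigr\}$.
\end{itemize}

The closest earlier result is the following, which strengthens a theorem of Eswarathasan, Iosevich and Taylor \cite{EIT}.

\begin{thmGIT}
Let $E_1,E_2\subset\R^D$ be compact sets whose Euclidean Hausdorff dimensions add up to more than $D+1$. If $\Phi(p,q)$ is real and smooth near $E_1\times E_2$ and there satisfies
\begin{equation}\label{MA}
\det\begin{pmatrix}0&\nabla_q\Phi\\ \nabla_p\Phi&\nabla^2_{pq}\Phi\end{pmatrix}\ne0,
\end{equation}
then $\Phi(E_1\times E_2)$ contains an interval.
\end{thmGIT}

Since $\dim E$ exceeds the Euclidean dimension of $E\subset\Hn$ by at most one, this gives $\fs(\rho)\le n+2$ for smooth norms satisfying \eqref{MA}, such as $\rho_K$. It gives no bound for a general homogeneous norm, which need be neither smooth nor curved.

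Our first result is that non-commutativity alone is enough.

\begin{thm}\label{A}
If $G$ is a non-commutative Carnot group and $\rho$ is any homogeneous norm on $G$, then $|\Delta_\rho(E)|>0$ for every Borel set $E$ with $\dim E>Q-\frac12$.
\end{thm}

This covers in particular all sub-Riemannian and sub-Finsler Carnot--Carath\'eodory distances on such groups, in every step.

In step two we can be more precise. Each $\tau\in V_2^*$ defines a skew form $\tau([\cdot,\cdot])$ on $V_1$, and we let $2k$ be the least rank of these forms for $\tau\ne0$.

\begin{thm}\label{B}
If $G$ has step two, then $\fs(\rho)\le\max\{d_1,Q-\frac k2\}$ for every homogeneous norm $\rho$. If the $\tau$ of rank $2k$ span $V_2^*$, then
\[\sup_\rho\fs(\rho)=\max\{d_1,\,Q-\tfrac k2\}.\]
\end{thm}

The spanning condition holds for $\Hn$, where $k=n$ and the supremum is $\max\{2n,\frac{3n}2+2\}$. It also holds for all groups of Heisenberg type, and for all free groups of step two, where $k=1$. Theorem \ref{A} is therefore sharp on $\mathbf H^1$ and on every free group of step two.

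For the two standard norms on $\Hn$ we obtain the following.

\begin{thm}\label{C} Let $n\ge1$.
\begin{itemize}
\item[(i)] $\fs(\rho_\infty)=n+2=\frac Q2+1$. Moreover $\Delta_{\rho_\infty}(E)$ contains an interval whenever $E$ is Borel and $\dim E>n+2$.
\item[(ii)] $\fs(\rho_K)\le n+2-\dfrac{n}{8n+3}$.
\end{itemize}
\end{thm}

Thus the problem is settled for the box norm, and the answer is not $Q/2$. For the Kor\'anyi norm we improve on $n+2$, but we do not determine the exact exponent.

We write $A\lesssim B$ for $A\le CB$, and $|\cdot|$ for a fixed Euclidean norm on $\g$. On bounded sets $|x|\lesssim\rho(x)\lesssim|x|^{1/\kappa}$. By Frostman's lemma \cite{Ho}, a Borel set $E$ with $\dim E>s$ contains the compact support of a probability measure $\mu$ such that
\begin{equation}\label{frost}
\mu(B(p,r))\lesssim r^s
\end{equation}
for all $\rho$-balls $B(p,r)$. Every set of positive $\mu$-measure then has dimension at least $s$.

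\section{Reduction to a smoothing estimate}

Let $G$ be non-commutative, and let $G'$ be its commutator subgroup, with Lie algebra $\g'=V_2\oplus\dots\oplus V_\kappa$. For a function $\psi$ on $\g'$ we put $\psi_\La(y)=\La^{\dim\g'}\psi(\La y)$; note that this is the \emph{isotropic} rescaling. Fix a Schwartz function $\vp$ on $\g'$ whose Euclidean Fourier transform has compact support and equals $1$ near the origin, and define
\[S_\La u(x)=\int_{G'}u(xy)\vp_\La(y)\,dy.\]
The upper bounds in Theorems \ref{A} and \ref{B} come from the fact that a convolution of two $L^2$ functions on $G$ has some smoothness along the cosets of $G'$. This is a continuous relative of quasirandomness for finite groups \cite{Go}.

\begin{thm}\label{smooth}
Suppose that either
\[\text{(i) } 0<\gamma<\tfrac12\qquad\text{or}\qquad\text{(ii) } G\text{ has step two and }\gamma=\tfrac k2.\]
Let $f,g\in C_c^\infty(G)$ be real and let $u(x)=\int_Gf(q)g(qx)\,dq$. Then for every compact $K\subset G$ and all $\La\ge2$,
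\begin{equation}\label{key}
\|u-S_\La u\|_{L^2(K)}\le C_{K,\gamma}\,\La^{-\gamma}\|f\|_2\|g\|_2.
\end{equation}
\end{thm}

As $d_1\le Q-2$, Theorem \ref{A} and the first part of Theorem \ref{B} follow from this and the next proposition.

\begin{propn}\label{reduce}
If \eqref{key} holds for some $\gamma>0$, then $\fs(\rho)\le\max\{d_1,Q-\gamma\}$ for every homogeneous norm $\rho$.
\end{propn}

We need a flow along the cosets of $G'$ on which $\rho$ is Lipschitz. It is obtained by combining dilations with horizontal translations, a device used by Le Donne and Nicolussi Golo \cite{LN} to study the regularity of spheres. Let $\pi:G\to V_1$ be the projection, a homomorphism with kernel $G'$. For $x\in G$ and $v=\pi x$ set
\[\Theta_hx=v\cdot\delta_{e^h}(v^{-1}x)=\delta_{e^h}\bigl(((e^{-h}-1)v)\cdot x\bigr).\]
The first expression shows that $\Theta_h$ is a smooth flow which preserves each coset of $G'$ and has constant Jacobian $e^{h(Q-d_1)}$. The second, with the triangle inequality, shows that for $h>0$
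\begin{equation}\label{mono}
\rho(x)-\rho(\pi x)\le\frac{\rho(\Theta_hx)-\rho(x)}{e^h-1}\le\rho(x)+\rho(\pi x).
\end{equation}
Given an open set $O\subset\R$ and $0<h\le1$ we define
\[\Psi_h(x)=\frac1h\int_{\rho(x)}^{\rho(\Theta_hx)}1_O(r)\,dr.\]

\begin{lem}\label{stab}
If $x$ lies in a bounded set and $\rho(a),\rho(b)\le r\le h\le1$, then
\[|\Psi_h(x)|\lesssim1\quad\text{and}\quad|\Psi_h(axb)-\Psi_h(x)|\lesssim(r/h)^{1/\kappa},\]
with constants independent of $O$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{mono}. For the second we have $|\rho(axb)-\rho(x)|\le2r$, so it remains to compare the upper limits of integration. Let $v=\pi x$, $v'=\pi(axb)$, $c=e^{-h}-1$ and $y=(cv')\cdot a\cdot(-cv)$. Then $(cv')axb=y\,(cv)\,x\,b$, and hence
\[|\rho(\Theta_h(axb))-\rho(\Theta_hx)|\le e^h(\rho(y)+r).\]
Now $\delta_{1/h}y=(\frac chv')\cdot\delta_{1/h}a\cdot(-\frac chv)$, where $|c|\le h$, $|v'-v|\lesssim r$ and $|\delta_{1/h}a|\lesssim r/h$. Since the group law is smooth, $|\delta_{1/h}y|\lesssim r/h$. Thus $\rho(y)\lesssim h(r/h)^{1/\kappa}$.
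\end{proof}

\begin{proof}[Proof of Proposition \ref{reduce}]
Let $\dim E>s>\max\{d_1,Q-\gamma\}$ and take $\mu$ as in \eqref{frost}. There exist $p_0,q_0\in\supp\mu$ with $\rho(q_0^{-1}p_0)>\rho(\pi p_0-\pi q_0)$. Otherwise $\supp\mu$ would be a Lipschitz image of a subset of $V_1$, which is impossible as $s>d_1$. Let $\mu_1,\mu_2$ be the normalized restrictions of $\mu$ to small balls about $p_0,q_0$, and let $m$ be the image of $\mu_1\times\mu_2$ under $(p,q)\mapsto q^{-1}p$. If the balls are small enough, then
\[\rho(x)-\rho(\pi x)\ge c_0>0\quad\text{on }\supp m.\]

Let $O$ be any open set containing the compact set $\rho(\supp m)\subset\Delta_\rho(E)$, and put $I(h)=\int\Psi_h\,dm$. Clearly $I(h)\le|O|/h$, while \eqref{mono} gives $I(h)\ge c_0$ for all sufficiently small $h$. We claim that
\begin{equation}\label{tele}
|I(2h)-I(h)|\le Ch^{\e/\kappa},\qquad 0<h\le\tfrac12,
\end{equation}
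with $C$ and $\e>0$ independent of $O$. Summing over dyadic $h$ then gives $c_0\le2^J|O|+C'2^{-J\e/\kappa}$ for every $J\geq1$. Fixing a large $J$, we see that $|O|$ is bounded below independently of $O$, which proves the proposition.

To prove \eqref{tele}, choose $0<\e<1$ with $\gamma(1-\e)-(Q-s)(1+\e)\ge\e$, and set
\[r=h^{1+\e},\qquad\La=2h^{\e-1}.\]
Let $\beta_r\lesssim r^{-Q}$ be a smooth probability density supported in $B(0,r)$, and let $g=\mu_1*\beta_r$ and $f=\mu_2*\beta_r$. By \eqref{frost} these probability densities are $O(r^{s-Q})$, so $\|f\|_2\|g\|_2\lesssim r^{s-Q}$. The function $u$ of Theorem \ref{smooth} is the density of $a^{-1}xb$, where $x$, $a$, $b$ are independent with laws $m$, $\beta_r$, $\beta_r$. Lemma \ref{stab} and the identity $2\Psi_{2h}=\Psi_h+\Psi_h\circ\Theta_h$ therefore give
\begin{equation}\label{diff}
I(2h)-I(h)=\frac12\int(\Psi_h\circ\Theta_h-\Psi_h)\,u\,dx+O(h^{\e/\kappa}).
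\end{equation}

Fix $\zeta\in C_c^\infty(G)$ equal to $1$ on the support of $u$ for all $h$, and split
\[u=\zeta(u-S_\La u)+w,\qquad w=\zeta S_\La u.\]
By \eqref{key}, the first term contributes $O(\La^{-\gamma}r^{s-Q})=O(h^\e)$ to \eqref{diff}.

For the second term, a left-invariant derivative of $S_\La u$ in a direction of $\g'$ falls on $\vp_\La$ as a right-invariant derivative, so it has $L^1$ norm $O(\La)$. The generator $T$ of $\Theta_h$ is a combination of these left-invariant fields with smooth coefficients. Hence $\|Tw\|_1\lesssim\La$, and also $\|w\|_1\lesssim1$. Changing variables, we find
\[\Bigl|\int(\Psi_h\circ\Theta_h-\Psi_h)\,w\,dx\Bigr|\lesssim\bigl\|e^{-h(Q-d_1)}w\circ\Theta_{-h}-w\bigr\|_1\lesssim h\La\lesssim h^\e.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{smooth}}

\subsection{Proof of Theorem \ref{smooth}, part (i)}

We use a $TT^*$ argument in which a single non-vanishing commutator supplies the oscillation, in the spirit of Kato's smoothing estimates \cite{Ka}.

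Normalize $\|f\|_2=\|g\|_2=1$, and let $R$ be the right regular representation of $G$, so that $u(x)=\langle R(x)g,f\rangle$. For $\psi\in L^1(G')$ write $R(\psi)=\int_{G'}\psi(y)R(y)\,dy$. With $\psi=\vp_2-\vp$ we have
\[u(x)-S_\La u(x)=\sum_{j\ge0}\langle R(x)R(\psi_{2^j\La})g,f\rangle,\]
so it is enough to show that $v=R(\psi_\La)g$ satisfies
\begin{equation}\label{dyad}
\int_K|\langle R(x)v,f\rangle|^2\,dx\lesssim\La^{-1}\log\La.
\end{equation}

The support of $\widehat\psi$ is compact and avoids the origin, and every non-zero functional on $\g'$ is non-zero on some bracket. After a finite partition of unity on the support of $\widehat\psi$, we may therefore assume that there are $X,Y\in\g$ such that $|\ell(W)|\ge c>0$ for all $\ell\in\supp\widehat\psi$ and all $W$ in a compact neighborhood $\mathcal W$ of $[X,Y]$ in $\g'$.

Let $J$ be a small interval centered at $0$, and let $\eta\ne0$ be a real smooth function supported in $J$. We shall prove that for every unit vector $w\in L^2(G)$
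\begin{equation}\label{surf}
\int_J\int_J|\langle R(e^{aX}e^{bY})v,w\rangle|^2\eta(b)^2\,db\,da\lesssim\La^{-1}\log\La.
\end{equation}
Taking $w=R(x)^{-1}f$ and integrating in $x$ over a sufficiently large compact set then yields \eqref{dyad}, since Haar measure is right-invariant.

We first write $v$ as an approximate derivative. For $W\in\mathcal W$ let $\psi^W$ be the Schwartz function with Fourier transform $\widehat\psi(\ell)/i\ell(W)$, so that $\p_W\psi^W=\psi$. The right-invariant field $W^r$ on $G'$ differs from $\p_W$ by a vector field whose coefficients are polynomials vanishing at the origin. Hence $\|W^r(\psi^W)_\La-\La\psi_\La\|_1\lesssim1$. It follows that $v_W=-R((\psi^W)_\La)g$ satisfies
\begin{equation}\label{prim}
dR(W)v_W=\La v+O(1)
\end{equation}
in $L^2(G)$. Moreover $(y,W)\mapsto R(y)v_W$ is smooth on $G'\times\mathcal W$, and $v_W$ and its first derivatives in $W$ are $O(1)$.

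Now put
\[P_\sigma=\int\eta(b)e^{-i\sigma b}R(e^{bY})v\,db,\qquad H(a,\sigma)=\langle R(e^{aX})P_\sigma,P_\sigma\rangle.\]
By Plancherel's theorem in $b$, followed by $TT^*$ and Schur's test in $a$, the left side of \eqref{surf} equals
\[\frac1{2\pi}\int_\R\int_J|\langle R(e^{aX})P_\sigma,w\rangle|^2\,da\,d\sigma\le\frac1{2\pi}\int_{2J}\int_\R|H(a,\sigma)|\,d\sigma\,da.\]
So \eqref{surf} will follow from the kernel estimate
\begin{equation}\label{ker}
\int_\R|H(a,\sigma)|\,d\sigma\lesssim\min\{1,(\La|a|)^{-1}\},\qquad a\in2J.
\end{equation}

Fix $a\neq0$ and let $x=x(b,b')=e^{-b'Y}e^{aX}e^{bY}$. For continuous functions $u_1,u_2:\R\to L^2(G)$ supported in $J$, set
\[\mathcal B(u_1,u_2)(\sigma)=\iint e^{-i\sigma(b-b')}\langle R(x)u_1(b),u_2(b')\rangle\,db\,db'.\]
This is the inner product of the Fourier transforms of $R(e^{aX}e^{bY})u_1(b)$ and $R(e^{bY})u_2(b)$, so by Plancherel's theorem
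\begin{equation}\label{Bform}
\|\mathcal B(u_1,u_2)\|_{L^1(\R)}\lesssim\sup_b\|u_1(b)\|\,\sup_b\|u_2(b)\|.
\end{equation}
As $H(a,\cdot)=\mathcal B(\eta v,\eta v)$, this gives the first bound in \eqref{ker}.

For the second bound we integrate by parts with $\p=\p_b+\p_{b'}$, which annihilates $e^{-i\sigma(b-b')}$. We have $x(b+r,b'+r)=x\cdot(x^{-1}e^{-rY}xe^{rY})$. The last factor is a curve in $G'$ whose velocity at $r=0$ is
\[Y-\Ad(e^{-bY}e^{-aX})Y=a\,W(a,b).\]
Here $W(a,b)$ is a $\g'$-valued polynomial, independent of $b'$, with $W(0,0)=[X,Y]$. We choose $J$ so small that $W=W(a,b)\in\mathcal W$ on $2J\times J$. Then
\[\p\bigl(R(x)v_W\bigr)=a\,R(x)\,dR(W)v_W+R(x)\,\p_bv_W,\]
and \eqref{prim} gives
\[R(x)v=(\La a)^{-1}\p\bigl(R(x)v_W\bigr)+R(x)\mathcal E(b),\qquad\|\mathcal E(b)\|\lesssim(\La|a|)^{-1},\]
where $\mathcal E$ does not depend on $b'$. Consequently
\[H(a,\cdot)=\mathcal B(\eta\mathcal E,\eta v)-(\La a)^{-1}\bigl\{\mathcal B(\eta'v_W,\eta v)+\mathcal B(\eta v_W,\eta'v)\bigr\},\]
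and \eqref{Bform} completes the proof of \eqref{ker}.\qed

\subsection{Proof of Theorem \ref{smooth}, part (ii)}

Write the group law on $V_1\times V_2$ as
\begin{equation}\label{law}
(z,t)\cdot(z',t')=(z+z',\,t+t'+\Omega(z,z')),\qquad\Omega=\tfrac12[\cdot,\cdot].
\end{equation}
Denoting the Fourier transform in $t$ by a superscript, we have
\[u^\tau(z)=\int_{V_1}f^{-\tau}(w)g^\tau(w+z)e^{i\tau(\Omega(w,z))}\,dw.\]
Twisted convolution is bounded from $L^2\times L^2$ to $L^2$ \cite[Chapter 1]{Fo}. After a linear change of variables this says that, for a symplectic form $\omega$ on $\R^{2k}$,
\begin{equation}\label{tw}
\Bigl\|\int F_1(w)F_2(w+z)e^{i\omega(w,z)}\,dw\Bigr\|_{L^2(dz)}\le C_k|\det\omega|^{-1/4}\|F_1\|_2\|F_2\|_2.
\end{equation}

By compactness of the unit sphere in $V_2^*$, the $2k$ largest singular values of $\tau\circ\Omega$ are at least $c|\tau|$. So there is an orthogonal splitting $V_1=V'\oplus V''$, with $\dim V'=2k$, in which $\tau\circ\Omega$ is block diagonal and its block on $V'$ has determinant at least $(c|\tau|)^{2k}$. For fixed $z''$ we use Minkowski's inequality in $w''$, then \eqref{tw} on $V'$, and then the Cauchy--Schwarz inequality in $w''$. Integrating in $z''$ over a bounded set, we obtain
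\[\|u^\tau\|_{L^2(\pi K)}\lesssim|\tau|^{-k/2}\|f^{-\tau}\|_2\|g^\tau\|_2.\]
Since $|(u-S_\La u)(z,t)|\lesssim\int_{|\tau|\ge c\La}|u^\tau(z)|\,d\tau$, estimate \eqref{key} follows from the Cauchy--Schwarz inequality in $\tau$ and Plancherel's theorem.\qed

\section{The counterexamples}

In this section we prove the lower bounds in Theorems \ref{B} and \ref{C}. Throughout, $G$ has step two. Two of our three examples are built from neighborhoods of lattices, as in \cite{F1}, and like \cite{F2} we impose many conditions at once through a large intersection property. We begin with a convenient form of that property.

Let $0<s\le Q$. Call a sequence of continuous functions $w_N\ge0$ on $G$ \emph{$s$-admissible} if $\int fw_N\to\int f$ for every $f\in C_c(G)$, and $\int_{B(p,r)}w_N\lesssim r^s$ uniformly in $N$, $p$ and $r\le1$.

\begin{lem}\label{inter}
Let $0<\sigma<s$, and suppose that $(w_{j,N})_N$ is $s$-admissible for each $j\ge1$. Then there are $N_j\ge j$ such that the compact set
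\[E=\overline{B(0,1)}\cap\bigcap_{j\ge1}\supp w_{j,N_j}\]
has dimension at least $\sigma$.
\end{lem}

\begin{proof}
For $0\le f\in C_c(G)$ let $I_\sigma(f)=\iint\rho(q^{-1}p)^{-\sigma}f(p)f(q)\,dp\,dq$. If $(w_N)$ is $s$-admissible, then $I_\sigma(fw_N)\to I_\sigma(f)$. Indeed, the product measures converge weakly, and the region $\rho(q^{-1}p)\le r$ contributes $O(r^{s-\sigma})$ uniformly in $N$.

Start with a continuous probability density $f_0$ supported in $B(0,1)$, and put $f_j=f_{j-1}w_{j,N_j}$. We take $N_j\geq j$ so large that the mass and the energy change by at most $2^{-j-1}$. Any weak limit point of $f_j\,dp$ is supported in $E$, has mass at least $\frac12$, and has finite $\sigma$-energy. Hence $\dim E\ge\sigma$.
\end{proof}

Fix $0<\theta<\frac12$ and let $\e_N=N^{-1/\theta}$. For $M=N$ and $M=N^2$ choose a non-negative continuous function of period $1/M$ and mean $1$, which is $O(1/(M\e_N))$ and is supported within $\e_N$ of $M^{-1}\Z$. Call these functions $a_N$ and $b_N$ respectively. For an interval $I$ of bounded length,
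\begin{equation}\label{ab}
\int_Ia_N\lesssim|I|^\theta,\qquad\int_Ib_N\lesssim|I|^{2\theta},
\end{equation}
as one sees by treating separately the ranges $|I|\le\e_N$, $\e_N\le|I|\le1/M$ and $|I|\ge1/M$.

We say that a bounded subset of $\R$ is \emph{thin} if it lies within $O(\e_N)$ of $N^{-2}\Z$ for infinitely many $N$. Since $N^2\e_N\to0$, thin sets are null. Note also that on a ball of radius $r$ the variable $z$ ranges over a Euclidean ball of radius $O(r)$, and for each $z$ the variable $t$ ranges over one of radius $O(r^2)$.

\subsection{The box norm}\label{boxex}

On $\Hn$ take
\[w_N=b_N(t)\prod_{l=1}^na_N(x_l)a_N(y_l).\]
By \eqref{ab} this sequence is $(2n+4)\theta$-admissible. Apply Lemma \ref{inter} with $w_{j,N}=w_N$ for all $j$. As $(z,t)=q^{-1}p$ runs over $p,q\in E$, the values of $|z|^2$ and of $t$ form thin sets, so $|\Delta_{\rho_\infty}(E)|=0$. Letting $\theta\to\frac12$ gives $\fs(\rho_\infty)\ge n+2$.

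\subsection{The exponent $Q-\frac k2$}\label{polex}

Under the hypothesis of Theorem \ref{B} we can choose coordinates $t_1,\dots,t_{d_2}$ on $V_2$ in which each component of $\Omega$ in \eqref{law} has rank $2k$. Thus
\[\Omega_i(z,z')=x_i\cdot y_i'-y_i\cdot x_i',\]
where $z\mapsto(x_i,y_i)$ is a linear map of $V_1$ onto $\R^k\times\R^k$. Fix coordinates $z_1,\dots,z_{d_1}$ on $V_1$ and define
\[\rho(z,t)=\max\Bigl\{|z|_\infty,\ \max_i\bigl(c\,(|t_i|-x_i\cdot y_i)\bigr)_+^{1/2}\Bigr\}.\]
At a product $(z,t)(z',t')$, the quantity $|t_i|-x_i\cdot y_i$ exceeds the sum of its values at the two factors by at most
\[|x_i\cdot y_i'-y_i\cdot x_i'|+|x_i\cdot y_i'+y_i\cdot x_i'|\le C|z|_\infty|z'|_\infty.\]
So $\rho$ is a homogeneous norm if $0<c\le2/C$. On $\Hn$ we may take $(x_1,y_1)=(2x,y)$ and $C=4n$, which gives $\rho_*$.

For $p=(z,t)$ and $q=(z',t')$ a direct calculation shows that
\[\rho(q^{-1}p)^2=\max\bigl\{|z-z'|_\infty^2,\ \max_i c\,\Phi_i(p,q),\ \max_i c\,\Phi_i(q,p)\bigr\},\]
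where
\[\Phi_i(p,q)=(t_i-x_i\cdot y_i)-(t_i'+x_i'\cdot y_i')+2x_i\cdot y_i'.\]
The mixed Hessian of $\Phi_i$ has rank only $k$, so each point needs only $k$ horizontal lattice conditions. Accordingly we put
\[w^+_{i,N}=b_N(t_i-x_i\cdot y_i)\prod_{l=1}^ka_N(x_{i,l}),\qquad w^-_{i,N}=b_N(t_i+x_i\cdot y_i)\prod_{l=1}^ka_N(y_{i,l}).\]
After a change of variables with constant Jacobian, each of these is a product of periodic functions of separate coordinates, so it tends weakly to $1$. By \eqref{ab} both sequences are $s$-admissible with
\[s=Q-(2-4\theta)-k(1-\theta).\]
So are the sequences $b_N(z_l)$, for $1\le l\le d_1$.

The conditions on $p$ and $q$ are different, so we localize them. For each ordered pair $U^+,U^-$ of disjoint closed Euclidean balls with rational centers and radii, choose continuous functions $0\le\zeta^\pm\le1$ with disjoint supports, equal to $1$ near $U^\pm$. The sequences
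\[1+\zeta^+(w^+_{i,N}-1)+\zeta^-(w^-_{i,N}-1)\]
are again $s$-admissible. List these countably many sequences together with the $b_N(z_l)$, each infinitely often, and apply Lemma \ref{inter}.

For the resulting set $E$, every set $\Phi_i((E\cap U^+)\times(E\cap U^-))$ is thin, as is each set of differences $z_l-z_l'$. Every pair of distinct points lies in some $U^+\times U^-$, so $|\Delta_\rho(E)|=0$. Letting $\theta\to\frac12$ gives $\fs(\rho)\ge Q-\frac k2$.

\subsection{The exponent $d_1$}

Here we lift a Cantor set horizontally, as in \cite{BT}. Let $b\ge2$ be an integer and $r=1/(2b)$. Let $E$ be the compact set of all infinite products
\[(rv_1)\cdot(r^2v_2)\cdot(r^3v_3)\cdots,\qquad v_j\in\{0,\dots,b-1\}^{d_1}\subset V_1,\]
which converge by the triangle inequality. Then $\pi E=\mathcal C^{d_1}$, where $\mathcal C\subset[0,1]$ consists of the numbers with digits $0,\dots,b-1$ in base $2b$.

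If $p,q\in E$ are distinct, then $q^{-1}p$ is a dilate of $\tilde q^{-1}\tilde p$ for some $\tilde p,\tilde q\in E$ with different first digits $v_1$. For these, $|\pi\tilde p-\pi\tilde q|_\infty\ge r/2$. Hence $q^{-1}p=(z,t)$ satisfies $|t|^{1/2}\le C_b|z|_\infty$.

For small $c>0$ the function $\rho=\max\{|z|_\infty,c|t|^{1/2}\}$ is therefore a homogeneous norm for which $E$ is isometric to $\mathcal C^{d_1}$ with the maximum norm. So $\dim E=d_1\log b/\log2b$ and $\Delta_\rho(E)\subset\mathcal C-\mathcal C$. The latter set is null, since for every $j$ it is covered by $(2b-1)^j$ intervals of length $2(2b)^{-j}$. Letting $b\to\infty$ gives $\sup_\rho\fs(\rho)\ge d_1$, and the proof of Theorem \ref{B} is complete.

\section{Proof of Theorem \ref{C}}

Let $D=2n+1$ and let $\mu$ satisfy \eqref{frost}. Within a bounded subset of $\Hn$, a Euclidean ball of radius $r\le1$ is covered by $O(1/r)$ of the balls $B(p,r)$. Therefore
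\begin{equation}\label{euc}
\mu\{q:|q-p|\le r\}\lesssim r^\alpha,\qquad\alpha=s-1.
\end{equation}

\subsection{Proof of Theorem \ref{C}, part (i)}

The lower bound was proved in Section \ref{boxex}, so let $\dim E>s>n+2$. Suppose first that $q^{-1}p=(z,t)$ satisfies $|t|\le|z|^2$ for all $p,q\in\supp\mu$. Then $\pi$ is an isometry of $\supp\mu$ onto a subset of $\R^{2n}$ of dimension greater than $n+\frac12$, and the theorem of Mattila and Sj\"olin provides an interval of distances.

Otherwise there are compact sets $E_1,E_2\subset\supp\mu$ of positive measure such that, for $p=(z,t)\in E_1$ and $q=(z',t')\in E_2$,
\[\rho_\infty(q^{-1}p)^2=\Phi(p,q)=t-t'-2\im(\bar z'\cdot z).\]
For this $\Phi$ the determinant in \eqref{MA} has modulus $4^n$. By \eqref{euc} both sets have Euclidean dimension greater than $n+1=(D+1)/2$, so the theorem of Greenleaf, Iosevich and Taylor applies.\qed

\subsection{Proof of Theorem \ref{C}, part (ii)}

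Let $n+2-\frac n{8n+3}<s<\min\{\dim E,n+2\}$. Then $D/2<\alpha<D$, and the lower bound on $s$ is equivalent to $\alpha(4-1/D)>2D+1$. We may thus fix $\beta<\alpha(D-1)/D$ with
\begin{equation}\label{num}
3\alpha+\beta>2D+1.
\end{equation}

Since $s>2$, the support of $\mu$ does not lie in a vertical line. Choose $p_0,q_0\in\supp\mu$ with $\pi p_0\ne\pi q_0$, and consider the symmetric phase
\[\Phi(p,q)=2\log\rho_K(q^{-1}p).\]
The first part of the next lemma is the logarithmic case of the non-degeneracy established for negative powers of $\rho_K$ by Laghi and Lyall \cite{LL}. The second part is what distinguishes $\rho_K$ from $\rho_\infty$.

\begin{lem}\label{geom}
For $(p,q)$ near $(p_0,q_0)$ the following hold.
\begin{itemize}
\item[(i)] The mixed Hessian $\nabla^2_{pq}\Phi$ is invertible.
\item[(ii)] There are a compact smooth hypersurface $\Sigma\subset\R^D$ with boundary, whose second fundamental form is definite, and invertible matrices $L_{p,r}$ depending smoothly on $(p,r)$, such that $\nabla_p\Phi(p,q)\in L_{p,\Phi(p,q)}\Sigma$.
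\end{itemize}
\end{lem}

\begin{proof}
Left translations are affine and preserve $\Phi$, so it suffices to compute at $p=0$. With $p=(z,t)$ and $q=(z',t')$ we have $\Phi=\log|A|$, where
\[A=|z|^2+|z'|^2-2\bar z'\cdot z+i(t-t').\]
At $p=0$ we have $A=|z'|^2-it'$ and $d_p\Phi=\re\bigl(A^{-1}(i\,dt-2\bar z'\cdot dz)\bigr)$. So $\nabla_p\Phi=(\xi,\tau)\in\mathbf C^n\times\R$ satisfies
\[\xi=-2z'/\bar A,\qquad\tau=-t'/|A|^2,\qquad\tfrac14|\xi|^2+i\tau=1/\bar A.\]
These formulas recover $A$, and then $q$, as smooth functions of $(\xi,\tau)$, which proves (i). They also show that $(e^{\Phi/2}\xi,e^\Phi\tau)$ lies on
\[\Sigma=\{(\xi,\tau):\tfrac1{16}|\xi|^4+\tau^2=1,\ |\xi|\ge c\}\]
for a small $c>0$, because $z'$ is bounded away from $0$. The Hessian of $\frac1{16}|\xi|^4+\tau^2$ is positive definite where $\xi\ne0$, and (ii) follows.
\end{proof}

We exploit this curvature through spherical averages, as in Mattila's approach \cite{Ma}, using the following estimate. It is stated in \cite{DZ} for the sphere; for its validity on other positively curved surfaces see \cite[Section 1]{Du} and \cite{CK}.

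\begin{thmDZ}
Let $\Sigma\subset\R^D$, $D\ge3$, be a compact smooth hypersurface with definite second fundamental form, and let $D/2<\alpha<D$ and $\beta<\alpha(D-1)/D$. If $\nu$ is a positive measure on the unit ball giving mass at most $Ar^\alpha$ to every ball of radius $r$, then for $N\ge1$
\[\int_\Sigma|\widehat\nu(N\xi)|^2\,d\sigma(\xi)\lesssim A\|\nu\|N^{-\beta}.\]
\end{thmDZ}

We need a discrete version.

\begin{lem}\label{disc}
Let $\nu$ be a complex measure on $[-1,1]^D$ such that $|\nu|$ gives mass at most $Ar^\alpha$ to every ball of radius $r$. Let $\Xi$ be a $c$-separated set of points of size $O(N)$. Then
\begin{equation}\label{solid}
\sum_{\xi\in\Xi}|\widehat\nu(\xi)|^2\lesssim A\|\nu\|N^{D-\alpha}.
\end{equation}
If moreover $\Xi$ lies within $O(1)$ of $NL\Sigma$, where $L$ and $L^{-1}$ are bounded matrices, then
\begin{equation}\label{shell}
\sum_{\xi\in\Xi}|\widehat\nu(\xi)|^2\lesssim A\|\nu\|N^{D-1-\beta}.
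\end{equation}
\end{lem}

\begin{proof}
As $\nu$ has bounded support, for $|\xi-\xi'|\lesssim1$ we have
\[|\widehat\nu(\xi)|^2\lesssim\int|\widehat\nu(\xi'+v)|^2(1+|v|)^{-D-1}\,dv.\]
Translating $\widehat\nu$ does not change $|\nu|$. Averaging over $\xi'$, we are thus reduced to bounding the integrals of $|\widehat\nu|^2$ over a ball of radius $O(N)$ and over $NL\Sigma$. By Parseval's formula the first is
\[\lesssim N^D(|\nu|\times|\nu|)\{|x-y|\le1/N\}\le A\|\nu\|N^{D-\alpha}.\]
For the second, split $\nu$ into four positive measures, make a linear change of variables, and apply the theorem of Du and Zhang.
\end{proof}

Let $\mu_1,\mu_2$ be the restrictions of $\mu$ to small balls about $p_0,q_0$, and let
\[F(\lambda)=\iint e^{-i\lambda\Phi(p,q)}\,d\mu_1(p)\,d\mu_2(q).\]
We shall show that for large $N$
\begin{equation}\label{goal}
\int_{N^2}^{2N^2}|F(\lambda)|^2\,d\lambda\lesssim N^{2D+1-3\alpha-\beta}+N^{-1}.
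\end{equation}
By \eqref{num} this implies $F\in L^2(\R)$. The image of $\mu_1\times\mu_2$ under $\Phi$ is then absolutely continuous, and so $|\Delta_{\rho_K}(E)|>0$.

Partition $\R^D$ into cubes of side $1/N$. We use $P$ and $P'$ for the cubes of positive $\mu_1$- and $\mu_2$-measure respectively, and $c_P,c_{P'}$ for their centers. For $j\in\Z$ let
\[\mathcal P_j=\{(P,P'):j\le N\Phi(c_P,c_{P'})<j+1\},\]
and let $F_j$ be the contribution of these pairs to $F$.

The function $F_j$ is the Fourier transform of a measure supported within $O(1/N)$ of $j/N$. Take a Schwartz function $\omega$ with $|\omega|\ge1$ on $[-1,1]$ and with compactly supported Fourier transform. For each $\lambda_0$, the functions $\omega((\lambda-\lambda_0)/N)F_j(\lambda)$ have boundedly overlapping spectra, so they are almost orthogonal. We sum over $O(N)$ values of $\lambda_0\in[N^2,2N^2]$ and use $\sum_j|F_j|^2\le1$ on the tails. This gives
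\begin{equation}\label{orth}
\int_{N^2}^{2N^2}|F|^2\,d\lambda\lesssim N^2\sup_{N^2/2\le\lambda\le4N^2}\sum_j|F_j(\lambda)|^2+N^{-1}.
\end{equation}

Fix such a $\lambda$. For $p=c_P+x/N$ and $q=c_{P'}+y/N$, Taylor's formula reads
\[\lambda\Phi(p,q)=\lambda\Phi(c_P,c_{P'})+\xi_{PP'}\cdot x+\eta_{PP'}\cdot y+\mathcal E(x,y),\]
where $(\xi_{PP'},\eta_{PP'})=\lambda N^{-1}\nabla\Phi(c_P,c_{P'})$. Each derivative of $\mathcal E$ is bounded on $[-1,1]^{2D}$, uniformly in $N$, $\lambda$, $P$ and $P'$. Multiply $e^{-i\mathcal E}$ by a smooth cutoff and expand it in a Fourier series on $[-\pi,\pi]^{2D}$. We obtain
\begin{equation}\label{series}
|F_j(\lambda)|\lesssim\sum_{a,b\in\Z^D}(1+|a|+|b|)^{-2D-1}\sum_{\mathcal P_j}|\widehat{\nu_P^a}(\xi_{PP'})|\,|\widehat{\nu_{P'}^b}(\eta_{PP'})|.
\end{equation}
Here $\nu_P^a$ is $e^{ia\cdot x}$ times the image of $\mu_1|_P$ under $p\mapsto x$, and $\nu^b_{P'}$ is defined in the same way from $\mu_2$. These measures have total variation $\mu_1(P)$ and $\mu_2(P')$, and by \eqref{euc} they satisfy the hypothesis of Lemma \ref{disc} with $A\lesssim N^{-\alpha}$.

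By Lemma \ref{geom}(i), if our two balls are small enough, the points $\xi_{PP'}$ are $c$-separated for fixed $P$, and the points $\eta_{PP'}$ are $c$-separated for fixed $P'$. By Lemma \ref{geom}(ii), for fixed $P$ and $j$ the points $\xi_{PP'}$ with $(P,P')\in\mathcal P_j$ lie within $O(1)$ of $\lambda N^{-1}L_{c_P,j/N}\Sigma$. Applying \eqref{shell} for each $P$ and \eqref{solid} for each $P'$, we find that
\[\sup_j\sum_{\mathcal P_j}|\widehat{\nu_P^a}(\xi_{PP'})|^2\lesssim N^{D-1-\alpha-\beta},\qquad\sum_j\sum_{\mathcal P_j}|\widehat{\nu_{P'}^b}(\eta_{PP'})|^2\lesssim N^{D-2\alpha},\]
uniformly in $a$ and $b$. The inequalities of Cauchy--Schwarz and Minkowski, applied to \eqref{series}, now give
\[\sum_j|F_j(\lambda)|^2\lesssim N^{2D-1-3\alpha-\beta}.\]
Together with \eqref{orth} this proves \eqref{goal}.\qed

\section{Further remarks}

\subsection{The first Heisenberg group}
On $\mathbf H^1$, where $Q=4$, Theorems \ref{A} and \ref{C} and Section \ref{polex} give
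\[\fs(\rho_K)\le\tfrac{32}{11},\qquad\fs(\rho_\infty)=3,\qquad\fs(\rho_*)=\tfrac72=\max_\rho\fs(\rho).\]
The three norms of the introduction thus have three different Falconer exponents. More generally, $\rho_*$ attains the supremum in Theorem \ref{B} on $\Hn$ whenever $n\le4$.

\subsection{Remaining questions}
We do not know whether $\fs(\rho_K)\le Q/2$. Nor do we know the value of $\sup_\rho\fs(\rho)$ on groups of step three or more, for which Theorem \ref{A} provides only an upper bound.

\end{document}
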